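\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\tn}[1]{[\![#1]\!]}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Time-changes of Diophantine nilflows]{Non-trivial time-changes of Diophantine nilflows need not be weakly mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avila, Forni, Ravotti and Ulcigrai asked whether every measurably non-trivial smooth time-change of a uniquely ergodic nilflow of step at least two is weakly mixing, or mixing. We show that both answers are negative, even for Diophantine nilflows. On the five-dimensional Heisenberg nilmanifold we construct a Diophantine nilflow with a dense set of smooth time-changes that are measurably non-trivial and still have the toral flow as a measurable factor. In dimension three we prove that the question on weak mixing has a positive answer for every Diophantine nilflow. The proofs combine the scaling method and the width of orbit segments with a martingale construction of Ornstein type.
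\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every nilflow has a linear flow on a torus as a factor, so it is never weakly mixing. A. Avila, G. Forni and C. Ulcigrai \cite{AFU11} found that a smooth change of speed can destroy this factor: in a dense class of time-changes of three-dimensional Heisenberg nilflows, each one is either trivial or mixing. The dichotomy was extended to quasi-Abelian filiform nilflows by D. Ravotti \cite{R19}, and to all uniquely ergodic nilflows of step at least two by Avila, Forni, Ravotti and Ulcigrai \cite{AFRU21}. These results concern time-changes that are trigonometric polynomials along central fibers. In dimension three, Forni and A. Kanigowski \cite{FK20} obtained rates of mixing for generic time-changes of almost every nilflow.

Problem 1 of \cite{AFRU21} asks whether the dichotomy holds for all smooth time-changes (see also Question (a) of \cite{AFU11}). That is, must a measurably non-trivial smooth time-change be weakly mixing, or even mixing? For Liouville frequencies one gets counterexamples by lifting the time-changes of $\T^2$ with mixed spectrum constructed in \cite{FKW01}. The substance of the problem is therefore the Diophantine case. There, every smooth time-change of the toral factor is smoothly trivial, and the smooth cohomological equation is governed by invariant distributions \cite{FF07}. We show that the dichotomy fails in this case too.

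Let $(\phi_t)$ be the nilflow generated by $X$ on a compact nilmanifold $M$ with Haar probability measure $\mu$. It is \emph{Diophantine} if its toral frequency vector $\bar X$ satisfies
\[
|m\cdot \bar X|\geq c|m|^{-\nu}\qquad\text{for all integer vectors } m\neq 0,
\]
for some $c,\nu>0$. Such a flow is uniquely ergodic \cite{AGH63}. Write $S_tf=\int_0^tf\circ\phi_s\,ds$. A function $f$ is a \emph{measurable coboundary} if there is a measurable \emph{transfer function} $U$ such that, for each $t$, we have $S_tf=U\circ\phi_t-U$ almost everywhere. For a smooth function $\alpha>0$, the \emph{time-change} $(\phi^\alpha_t)$ is the flow of $X/\alpha$. It is \emph{measurably trivial} if $\alpha-\int\alpha\,d\mu$ is a measurable coboundary.

\begin{theorem}\label{main}
On the five-dimensional Heisenberg nilmanifold $M$ there is a Diophantine nilflow with the following property. For a $C^\infty$-dense set of positive functions $\alpha\in C^\infty(M)$,
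\begin{enumerate}
\item the time-change $(\phi_t^\alpha)$ is not measurably trivial;
\item the linear flow on $\T^4$ with frequency $\bar X/\int\alpha\,d\mu$ is a measurable factor of $(\phi_t^\alpha)$.
\end{enumerate}
In particular, these time-changes are not weakly mixing.
\end{theorem}

Our starting point is the scaling method of L. Flaminio and Forni \cite{FF06,FF14}, as developed by M. Kim \cite{K20}. An ergodic integral of length $T$ varies slowly in a basis of the Lie algebra rescaled by $T$. In those papers this fact, together with a lower bound on the \emph{width} of an embedded tube around the orbit, gives upper bounds for ergodic integrals. We use it mainly in the opposite regime. When the width is small, the smoothed ergodic integral is negligible off a set of small measure. On higher-dimensional Heisenberg nilmanifolds, where the rescaling is the renormalization studied by S. Cosentino and Flaminio \cite{CF15}, the width can be small at all large scales even though the flow is Diophantine.

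We choose a flow whose width is polynomially small except on a sparse sequence of scales. At each exceptional scale we insert a tiny smooth function whose transfer function is almost integer-valued, yet nonzero with a probability much larger than the error. Finding such a function is the main difficulty. Transfer functions are Hilbert transforms along a transverse direction, and the $1/y$ tails of their poles normally give errors as large as the main term. We overcome this by using one pole repeatedly, at many scales. The mechanism is that of Ornstein's $L^1$ non-inequality \cite{O62}, in the form of the staircase laminates of \cite{CFM05}.

The example lifts to nilmanifolds of every step.

\begin{corollary}\label{cor}
Let $M=\Gamma\backslash G$ be as in Theorem \ref{main}, and let $M'=\Gamma'\backslash G'$ be a compact nilmanifold with a homomorphism $G'\to G$ that maps $\Gamma'$ onto $\Gamma$. Then some Diophantine nilflow on $M'$ has a smooth time-change that is neither measurably trivial nor weakly mixing. This applies when $\Gamma'$ is free nilpotent of step $k\geq2$ on at least four generators, and to the strictly triangular nilmanifolds of step $k\geq4$.
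\end{corollary}

Among Heisenberg nilmanifolds, dimension five is the smallest in which this can happen.

\begin{theorem}\label{dim3}
Every measurably non-trivial smooth time-change of a Diophantine nilflow on a three-dimensional Heisenberg nilmanifold is weakly mixing.
\end{theorem}

We do not address mixing in Theorem \ref{dim3}, and we have not tried to optimize the Diophantine exponent in Theorem \ref{main}.
\medskip

\textbf{Open problems.} Two questions remain after our construction.\medskip

\textit{Problem 1.} Can the frequency in Theorem \ref{main} be of Roth type, or of bounded type?\medskip

\textit{Problem 2.} Can a smooth time-change of a Diophantine nilflow be weakly mixing without being mixing?\medskip

Section \ref{s2} fixes notation. In section \ref{s3} we solve the cohomological equation in measure when the width is small. In section \ref{s4} we construct almost integer-valued solutions in a model on $\T^2$, and in section \ref{s5} we construct the frequency. In section \ref{s6} we transplant the model to $M$ and prove Theorem \ref{main} and Corollary \ref{cor}. Theorem \ref{dim3} is proved in section \ref{s7}.

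\section{Nilflows on Heisenberg nilmanifolds}\label{s2}
In this section we collect the formulas used later. We write $e(x)=e^{2\pi ix}$.

\subsection{Background}
Let $d\in\{1,2\}$, and let $\omega$ be a symplectic form on $\R^{2d}$ that is integral on $\Z^{2d}$. The Heisenberg group is $G=\R^{2d}\times\R$ with product
\[
(W,z)(W',z')=(W+W',\,z+z'+\tfrac12\omega(W,W')).
\]
Its Lie algebra is $\R^{2d}\oplus\R Z$, with $[W,W']=\omega(W,W')Z$. Let $\Gamma$ be a lattice that projects onto $\Z^{2d}$ and meets the center in $\exp(\Z Z)$, and let $M=\Gamma\backslash G$. For $k\in\Z^{2d}$ choose $c_k\in[0,1)$ with $(k,c_k)\in\Gamma$. When $d=2$ we write vectors as $(a,v,b)\in\R\times\R^2\times\R$ and take the unimodular form
\[
\omega\big((a,v,b),(a',v',b')\big)=ab'-ba'+v\wedge v',\qquad v\wedge v'=v_1v_2'-v_2v_1'.
\]

The nilflow is $\phi_t(x)=x\exp(tX)$. After conjugating by a right translation, we may assume that $X\in\R^{2d}$. Elements of the Lie algebra act on functions as left-invariant vector fields. The group law gives
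\begin{equation}\label{shear}
W(f\circ\phi_t)=\big((W-t\,\omega(X,W)Z)f\big)\circ\phi_t .
\end{equation}
It also gives, for $x=\Gamma(W,z)$ and $k\in\Z^{2d}$,
\begin{equation}\label{twist}
x\exp(k)=x\exp(\theta_k(x)Z),\qquad \theta_k(x)=\omega(W,k)-c_k \bmod 1 .
\end{equation}
If $k\neq0$, then $\theta_k$ is uniformly distributed on $\T$. It is invariant under right translation by $\exp(k)$.

A smooth function has a Fourier expansion $f=\sum_{n}f_n$ along the center, with $Zf_n=2\pi inf_n$. Let $\F_N$ be the space of smooth functions of the form $\sum_{0<|n|\leq N}f_n$. The component $f_0$ lives on the base torus. If $X$ is Diophantine, then $f_0-\int f\,d\mu$ is a coboundary with a smooth transfer function.

\subsection{Time-changes}
The time-change satisfies $\phi^\alpha_{S_t\alpha(x)}(x)=\phi_t(x)$ and preserves $\alpha\mu$.

\begin{lemma}\label{eigen}
A measurable function $\Phi$ of modulus one is an eigenfunction of $(\phi_t^\alpha)$ with eigenvalue $\lambda$ if and only if, for each $t$, we have $\Phi\circ\phi_t=e(\lambda S_t\alpha)\Phi$ almost everywhere.
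\end{lemma}
\begin{proof}
By Fubini's theorem and continuity of the flows on $L^2$, each condition is equivalent to the same identity for almost every pair of a point and a time. The change of variables $s=S_t\alpha(x)$ turns one identity into the other.
\end{proof}

Convergence in measure is metrized by the subadditive quantity
\[
\norm{U}_0=\int_M\min(1,|U|)\,d\mu .
\]
If $f$ is a measurable coboundary, then the family $(S_tf)_{t\in\R}$ is \emph{tight}, that is, $\sup_t\mu(|S_tf|>B)\to0$ as $B\to\infty$.

\section{The cohomological equation}\label{s3}
In this section we show that small width makes smoothed ergodic integrals small in measure. The vector $X$ need not be irrational here, and all constants are uniform for $1\leq|X|\leq2$.

\subsection{Rescaling method}
\begin{definition}
For $T\geq1$, the \emph{rescaled norm} on $\R^{2d}$ and the \emph{width} are
\[
|W|_T=\max\Big\{\frac{|W|}{T},\ \dist(W,\R X),\ T|\omega(X,W)|\Big\},\qquad w(T)=\min_{k\in\Z^{2d}\setminus\{0\}}|k|_T .
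\]
\end{definition}
This is a simplified form of the average width of \cite{FF14,K20}, which records only the close returns on the base torus. For a bounded, compactly supported function $\psi$ put
\[
A_T^\psi f=\int_\R\psi(t/T)\,f\circ\phi_t\,dt .
\]

\begin{lemma}\label{scaling}
Let $\psi\in C_c^\infty(\R)$ and $\psi_1(s)=s\psi(s)$. Write $W=aX+W'$ with $W'$ perpendicular to $X$. Then
\[
WA_T^\psi f=-\frac aTA_T^{\psi'}f+A_T^\psi(W'f)-T\omega(X,W)A_T^{\psi_1}(Zf),
\]
and $|a|/T$, $|W'|$ and $T|\omega(X,W)|$ are all $O(|W|_T)$.
\end{lemma}
\begin{proof}
Apply \eqref{shear}, and integrate by parts in the term containing $Xf$.
\end{proof}

\begin{lemma}\label{small}
Let $\psi\in C_c^\infty(\R)$, $r\geq1$, $f\in\F_N$ and $w=w(T)$. Then
\[
\|A_T^\psi f\|_0\leq C_{r,\psi}\,N\big(w^{1/2}+Tw^{r/2}\norm{f}_{C^r}\big).
\]
\end{lemma}
\begin{proof}
Choose $k\neq0$ with $|k|_T=w$, and let $F=A_T^\psi f_n$. By \eqref{twist}, the $r$-th finite difference of $F$ under right translation by $\exp(k)$ equals $(e(n\theta_k)-1)^rF$. This difference is bounded by $\norm{k^rF}_\infty$. Applying Lemma \ref{scaling} $r$ times, we get
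\[
|e(n\theta_k)-1|^r\,|F|\leq CTw^r\norm{f}_{C^r}.
\]
Off a set of measure $O(Nw^{1/2})$ we have $|e(n\theta_k)-1|\geq w^{1/2}$ for all $0<|n|\leq N$. Now sum over $n$.
\end{proof}

\subsection{Measurable solutions}
Fix $\chi\in C_c^\infty(-2,2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$. Define
\[
U_Tf=-\int_0^\infty\chi(t/T)\,f\circ\phi_t\,dt,\qquad A_Tf=U_Tf-U_{2T}f .
\]
Then $A_T=A_T^\psi$, where $\psi(s)=(\chi(s/2)-\chi(s))1_{s>0}$ is smooth. A set of scales is called \emph{dyadic} if it is contained in a geometric progression of ratio $2$.

\begin{corollary}\label{sum}
Let $0<c\leq1$ and $r(c)=\lceil4/c\rceil$. Suppose that $w(T)\leq C_0T^{-c}$ on a dyadic set $\mathcal T\subset[T_0,\infty)$, where $T_0\geq1$. Then for $f\in\F_N$,
\[
\sum_{T\in\mathcal T}\norm{A_Tf}_0\leq C_{c,C_0}\,N\big(1+\norm{f}_{C^{r(c)}}\big)T_0^{-c/2}.
\]
\end{corollary}
\begin{proof}
Use Lemma \ref{small} with $r=r(c)$ and sum the geometric series.
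\end{proof}

\begin{lemma}\label{solve}
Let the nilflow be ergodic, let $f\in\F_N$, and suppose that $\Sigma=\sum_{i\geq0}\norm{A_{2^iT}f}_0$ is finite. Then $f$ has a measurable transfer function $U$ with $\norm{U-U_Tf}_0\leq\Sigma$.
\end{lemma}
\begin{proof}
The functions $U_{2^iT}f$ converge in measure to some $U$ satisfying the bound. Integration by parts gives
\[
XU_Tf=f+\frac1T\int_0^\infty\chi'(t/T)\,f\circ\phi_t\,dt .
\]
The last term tends to $0$ in $L^2$ as $T\to\infty$, by the mean ergodic theorem. Apply $S_t$ to both sides and pass to the limit along the scales $2^iT$.
\end{proof}

\section{A model on the two-torus}\label{s4}
This section does not involve the nilmanifold. Let $g=\sum\hat g(n,m)e(nz+mt)$ be a real trigonometric polynomial on $\T^2$ with no terms having $n=0$. For all but finitely many $y\in\R$, the real function
\begin{equation}\label{hilb}
\HH_yg=\sum_{n,m}\frac{\hat g(n,m)}{y-m/n}\,e(nz+mt)\qquad\text{solves}\qquad(\partial_t-y\partial_z)\HH_yg=-\partial_zg .
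\end{equation}
We look for $g$ such that $\HH_yg$ is close to $0$ or $1$ for nearly all $(z,t,y)$, and such that the set where it is close to $1$ is much larger than the exceptional set.

\emph{Strategy.}
\begin{enumerate}
\item We approximate the indicator of an interval by a random rational function of $y$ with mean zero and with residues summing to zero.
\item We produce this function by a martingale that changes one residue at a time. An auxiliary pole restores the sum of the residues. It is reused at $J$ scales, while its cost does not depend on $J$.
\item We realize the martingale on $\T^2$ by rapid oscillations.
\end{enumerate}

\subsection{A staircase of rational functions}
For a real function $h$ on $\R$ put
\[
\tn{h}=\Big(\int_\R\min(1,h^2)\,dy\Big)^{1/2},\qquad I_\lambda(h)=\int_\R(1-\cos2\pi\lambda h)\,dy .
\]
The quantity $\tn{\cdot}$ is subadditive. Since $2I_\lambda(h)=\int|e(\lambda h)-1|^2dy$, we have
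\begin{equation}\label{lip}
\big|I_\lambda(h)^{1/2}-I_\lambda(h')^{1/2}\big|\leq C_L\tn{h-h'}\qquad(|\lambda|\leq L).
\end{equation}
Replacing $h$ by $h(\cdot/R)$ multiplies both $\tn{h}^2$ and $I_\lambda(h)$ by $R$. Set
\[
D_r(y)=\frac1{y-r}-\frac1y=\frac{r}{y(y-r)} .
\]
Direct integration gives
\begin{equation}\label{poles}
\tn{c/(y-r)}^2=4|c|,\qquad \tn{cD_r}^2\leq C_r\big(1+|c|^{1/2}\big).
\end{equation}
The construction rests on the difference between these two growth rates.

\begin{lemma}\label{one}
For every $\delta>0$ there are a finite set $\Omega\subset\Q\setminus\{0\}$ and independent, finitely valued random variables $(\zeta_r)_{r\in\Omega}$ of mean zero such that $H=\sum_r\zeta_rD_r$ satisfies
\[
\E\,\tn{H-1_{[1,2]}}^2\leq\delta^2 .
\]
\end{lemma}
\begin{proof}
Take a continuous function $b$ supported in $[1,2]$ and close to $1_{[1,2]}$ in $L^2$, and take a small $\delta_1>0$. By the Weierstrass theorem, $u^{-2}b(1/u)$ is a uniform limit of polynomials $P(u)$ on $|u|\leq1/\delta_1$. So $b$ is approximated in $L^2(|y|\geq\delta_1)$ by functions
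\[
y^{-2}P(1/y)=P_1(y)/y^s,\qquad \deg P_1\leq s-2 .
\]
Replace $y^s$ by $\prod_{r\in\Omega}(y-r)$, where $\Omega$ consists of $s$ distinct nonzero rationals very close to $0$. The residues $a_r$ of the resulting function $h_0$ sum to zero, so $h_0=\sum a_rD_r$. The interval $|y|<\delta_1$ contributes at most $2\delta_1$ to $\tn{\cdot}^2$. Hence we can arrange that $\tn{h_0-1_{[1,2]}}\leq\delta/2$.

Let $\zeta_r=a_r$ with probability $1-\epsilon$, and $\zeta_r=a_r-a_r/\epsilon$ with probability $\epsilon$. By \eqref{poles},
\[
\E\,\tn{H-h_0}^2\leq C_{h_0}\,\epsilon\,(1+\epsilon^{-1/2}),
\]
which is at most $\delta^2/4$ for small $\epsilon$.
\end{proof}

\begin{definition}
A \emph{laminate} is a random function $h=\sum_{i=1}^s\xi_i/(y-r_i)$, where the $r_i$ are fixed rationals, not necessarily distinct, and $(\xi_i)$ is a martingale difference sequence of mean zero on a finite probability space.
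\end{definition}

\begin{proposition}\label{stair}
For all $L\geq1$ and $\eta>0$ there are a laminate $h$ and a number $S>0$ such that
\[
\big|\E\, I_\lambda(h)-S(1-\cos2\pi\lambda)\big|\leq\eta S\qquad(|\lambda|\leq L).
\]
\end{proposition}
\begin{proof}
Take $H$ from Lemma \ref{one}, with $\delta$ small. By \eqref{lip},
\[
\E\, I_\lambda(H)=1-\cos2\pi\lambda+O_L(\delta).
\]
Let $K>0$ and $B$ be upper bounds for $\sum|\zeta_r|$ and $\tn{H}$. Let $R\geq2$ and $J$ be integers to be chosen. Take independent copies $(\zeta_r^{(j)})_r$ of $(\zeta_r)_r$ for $0\leq j<J$, with corresponding functions $H_j$, and put
\[
G_j(y)=\sum_{i<j}H_i(y/R^i).
\]
Then
\begin{equation}\label{old}
\tn{G_j}\leq B\sum_{i<j}R^{i/2}\leq4BR^{(j-1)/2}.
\end{equation}

We define the martingale. Its first step goes from $0$ to $\pm K/y$, with equal probabilities. If the sign is negative we stop, which means that all later increments vanish. Otherwise stage $0$ begins.

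Stage $j$ begins at the function $G_j+R^jK/y$. We add the increments $R^j\zeta_r^{(j)}/(y-R^jr)$, $r\in\Omega$, one at a time, and arrive at
\[
G_{j+1}+\frac{R^jK_j}{y},\qquad K_j=K+\sum_r\zeta_r^{(j)}\in[0,2K].
\]
With probability $K_j/(RK)$ we now replace the coefficient $R^jK_j$ by $R^{j+1}K$ and go on to stage $j+1$. With the remaining probability we replace it by $0$ and stop at $G_{j+1}$. This is a martingale step at the pole $0$. After stage $J-1$ we stop in any case. Let $h$ be the final function.

Since $\E K_j=K$, stage $j$ begins with probability $R^{-j}/2$. By scaling, the paths that stop at $G_{j+1}$ contribute
\[
\frac12\,\E\Big[\Big(1-\frac{K_j}{RK}\Big)I_\lambda\big(H_j+G_j(R^j\,\cdot)\big)\ \Big|\ \text{stage $j$ begins}\Big]
\]
to $\E I_\lambda(h)$. By \eqref{old}, $\tn{G_j(R^j\cdot)}\leq4BR^{-1/2}$. So by \eqref{lip} the contribution tends to $\frac12\E I_\lambda(H)$ as $R\to\infty$, uniformly in $j$ and in $|\lambda|\leq L$. Fix $R$ so that the difference is at most $\delta$.

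Two kinds of paths remain. The path that stops at $-K/y$ contributes $O_L(K)$. The paths that survive all stages have probability $R^{-J}/2$ and end at $G_J+R^JK/y$. By \eqref{poles} and \eqref{old} they contribute $O_L(K+B^2)$. Altogether,
\[
\E\, I_\lambda(h)=\frac J2\big(1-\cos2\pi\lambda+O_L(\delta)\big)+O_L(K+B^2).
\]
The numbers $K$ and $B$ do not depend on $J$. We choose $\delta$ small, then $J$ large, and set $S=J/2$.
\end{proof}

\subsection{Transference to the torus}
The next lemma uses the lacunary substitution familiar from the work of Bourgain \cite{B83} on martingale transforms and Fourier multipliers.

\begin{lemma}\label{transfer}
Let $h$ be a laminate, $L\geq1$ and $\epsilon>0$. There is a real trigonometric polynomial $g$ with no terms having $n=0$ such that
\[
\Big|\int_\R\int_{\T^2}(1-\cos2\pi\lambda\HH_yg)\,dz\,dt\,dy-\E\, I_\lambda(h)\Big|\leq\epsilon\qquad(|\lambda|\leq L).
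\]
\end{lemma}
\begin{proof}
Realize the differences as bounded functions $\xi_i(x_1,\dots,x_i)$ on $\T^s$ with $\int\xi_i\,dx_i=0$. By \eqref{lip} and \eqref{poles}, we may replace them by their Fej\'er means at the cost of a small error. So we assume that they are real trigonometric polynomials.

Write $r_i=a_i/b_i$ with integers $a_i$ and $b_i>0$. For a large integer $\nu$, substitute $x_i=\nu^i(b_iz+a_it)$ and let $g=\sum_i\xi_i$. Every term of $\xi_i$ has nonzero frequency in $x_i$. Its frequency $(n,m)$ on $\T^2$ therefore satisfies $n\neq0$ and $m/n=r_i+O(1/\nu)$. If $|y-r_i|\geq\nu^{-1/2}$ for all $i$, it follows that
\[
\Big|\HH_yg-\sum_i\frac{\xi_i}{y-r_i}\Big|\leq\frac C\nu\sum_i\frac1{|y-r_i|^2}.
\]
Hence $\tn{\HH_yg-\sum_i\xi_i/(y-r_i)}\to0$ as $\nu\to\infty$, uniformly in $(z,t)$.

By Weyl's criterion, the distribution of $(x_1,\dots,x_s)$ tends to Haar measure on $\T^s$. By \eqref{lip} and \eqref{poles}, the function $I_\lambda(\sum_i\xi_i(x)/(y-r_i))$ is jointly continuous in $(\lambda,x)$. So its integral converges to $\E I_\lambda(h)$, uniformly for $|\lambda|\leq L$.
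\end{proof}

For a real random variable $U$ let
\[
\sigma_\lambda(U)=\big(1-|\E\, e(\lambda U)|^2\big)^{1/2}.
\]
This is the standard deviation of $e(\lambda U)$, so
\begin{equation}\label{sd}
|\sigma_\lambda(U)-\sigma_\lambda(U')|\leq\norm{e(\lambda U)-e(\lambda U')}_2 .
\end{equation}

\begin{proposition}\label{model}
For all $L\geq1$ and $0<\eta<1$ there are a number $0<\rho\leq\eta$, a real trigonometric polynomial $g$ with spectrum in $\{|m|<|n|/2\}$, and a function $\kappa\in C_c^\infty((0,1)^2)$ with $|\kappa|\leq1$, with the following properties.
\begin{enumerate}
\item The random variable $V=\kappa\cdot\HH_yg$ on $(0,1)^2\times\T^2\times(-\frac12,\frac12)$ satisfies
\[
|\sigma_\lambda(V)^2-2\rho(1-\cos2\pi\lambda)|\leq\eta\rho\qquad(|\lambda|\leq L).
\]
\item $\int_{|y|\geq1/2}\int_{\T^2}(\HH_yg)^2\,dz\,dt\,dy\leq\eta\rho$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\eta'$ be much smaller than $\eta$. Proposition \ref{stair} and Lemma \ref{transfer} give $g_1$ and $S$ with
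\[
\int_\R\int_{\T^2}(1-\cos2\pi\lambda\HH_yg_1)=S\big(1-\cos2\pi\lambda+O(\eta')\big).
\]
For a large integer $\nu$ put $g(z,t)=\nu^{-1}g_1(\nu z,t)$ and $\rho=S/\nu$. Then $\HH_yg(z,t)=\HH_{\nu y}g_1(\nu z,t)$, so the same estimate holds for $g$, with $\rho$ in place of $S$. For large $\nu$ the spectrum of $g$ lies in the required cone and $\rho\leq\eta'$. Since $\HH_yg_1=O(1/|y|)$ at infinity, the integral in (2) is $O(\nu^{-2})=o(\rho)$. This proves (2), and shows that the range $|y|\geq\frac12$ contributes $o(\rho)$ to the estimate above.

Choose $\kappa$ odd under the reflection of the square in a midline, with $|\kappa|=1$ off a set of very small measure. Then $V$ is symmetric, so $\E\,e(\lambda V)$ is real and equals $1-\rho(1-\cos2\pi\lambda)+O(\eta'\rho)$. Squaring gives (1).
\end{proof}

For each integer $L\geq1$ we fix such a triple $(\rho_L,g_L,\kappa_L)$, with $\eta=10^{-4}L^{-4}$, and call it the \emph{$L$-th model}.

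\section{Width estimates for a Diophantine nilflow}\label{s5}
In this section and the next, $d=2$. We obtain $X$ as a limit of rational directions, in the manner of Khintchine's singular vectors \cite{Kh26}. Consecutive directions will be $\omega$-orthogonal.

\subsection{Rational directions}
Let $p=(1,u,z_0)\in\Q^4$ have least denominator $q$, so that $k=qp$ is primitive. The vectors $\omega$-orthogonal to $p$ are those of the form
\[
ap+\widehat E,\qquad \widehat E=(0,E,-u\wedge E),\qquad a\in\R,\ E\in\R^2 .
\]
For such a vector $k'=(a,v,b)$ we write $E_p(k')=E=v-au$. On this subspace $\omega(k',k'')=E_p(k')\wedge E_p(k'')$.

The vector $k'$ is integral exactly when $(a,v)\in\Z^3$ and $az_0+v\wedge u\in\Z$. These pairs form a sublattice of index $q$ in $\Z^3$. The integral vectors with $E_p(k')=0$ are the multiples of $k$. Hence the images $E_p(k')$ of the integral vectors form a lattice $\Lambda(p)\subset\R^2$ of covolume one.

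\subsection{The construction}
We define primitive vectors $k_n=q_np_n$, $p_n=(1,u_n,z_n)$, depending on parameters $\epsilon_n\in[q_n^{-9},\frac12]$ for $n\geq1$. Start with $k_0=(1,0,0)$, $k_1=(10,(1,0),0)$ and $\epsilon_0=1/10$. We maintain three conditions:
\begin{itemize}
\item $\omega(k_{n-1},k_n)=0$;
\item $E_n=E_{p_n}(k_{n-1})$ is primitive in $\Lambda(p_n)$;
\item $\ell_n=|E_n|$ lies in $[\epsilon_{n-1}/2,\epsilon_{n-1}]$.
\end{itemize}

Complete $E_n$ to a basis $(E_n,E_n')$ of $\Lambda(p_n)$ with $1/\ell_n\leq|E_n'|\leq2/\ell_n$. The integral preimages of $E_n'$ form a coset of $\Z k_n$. Let $k_{n+1}$ be the preimage whose first coordinate $q_{n+1}$ is least subject to $q_{n+1}\geq q_n|E_n'|/\epsilon_n$. Then $q_{n+1}\leq2q_n|E_n'|/\epsilon_n$, so
\begin{equation}\label{growth}
\frac1{\epsilon_{n-1}\epsilon_n}\leq\frac{q_{n+1}}{q_n}\leq\frac8{\epsilon_{n-1}\epsilon_n},\qquad q_{n+1}\leq q_n^{20}.
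\end{equation}
Since $E_n'$ is primitive, $k_n$ and $k_{n+1}$ generate all integral vectors in their span. So $k_{n+1}$ and $E_{n+1}$ are primitive. Also
\[
E_{n+1}=q_n(u_n-u_{n+1})=-q_nE_n'/q_{n+1}
\]
has length in $[\epsilon_n/2,\epsilon_n]$. This completes the induction.

We have $|u_{n+1}-u_n|\leq\epsilon_n/q_n$, and these bounds decrease at least by a factor $4$ at each step. Orthogonality gives $z_{n+1}-z_n=-u_n\wedge(u_{n+1}-u_n)$. Hence $|u_n|,|z_n|\leq1$, and $p_n$ converges to a vector $X$ with
\begin{equation}\label{approx}
|X-p_n|\leq C\epsilon_n/q_n .
\end{equation}

We now specify the parameters. Let $2\leq s_1<s_2<\cdots$ be \emph{special} indices with $s_{j+1}\geq s_j+10$, to be chosen in section \ref{s6}. All other indices are \emph{regular}. We put
\[
\epsilon_n=q_n^{-9}\quad(n\text{ regular}),\qquad\epsilon_{s_j}=q_{s_j}^{-\delta_j},\quad\delta_j=\frac1{4(j+3)},
\]
where $s_j$ is large enough that $\epsilon_{s_j}\leq\frac12$. Finally, let
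\[
T_n=q_n^{9/10}q_{n+1}^{1/10},\qquad \gamma_0=9/4000,\qquad \gamma_j=\delta_j/4000 .
\]

\begin{proposition}\label{freq}
The vector $X$ is Diophantine. With an absolute constant $C_0$, for $T\in[T_n,T_{n+1}]$ we have
\[
w(T)\leq C_0T^{-\gamma_0}\ \text{ if $n$ is regular},\qquad w(T)\leq C_0T^{-\gamma_j}\ \text{ if $n=s_j$}.
\]
\end{proposition}
\begin{proof}
We have $\omega(p_n,p_{i+1}-p_i)=(u_n-u_i)\wedge(u_{i+1}-u_i)$. Summing over $i>n$ and using \eqref{growth} gives
\[
|\omega(k_n,X)|\leq C\epsilon_n\epsilon_{n+1}/q_{n+1}\leq C'/q_{n+2}.
\]
Together with \eqref{approx}, this yields $|k_n|_T\leq C(q_n/T+\epsilon_n+T/q_{n+2})$. For $T\in[T_n,T_{n+1}]$, the right side is $O(\epsilon_n^{1/10})$ by \eqref{growth}. Since $T\leq q_{n+2}\leq q_n^{400}$, the width bounds follow.

Next, $\omega(k_{n-1},k_{n+1})=E_n\wedge E_n'=\pm1$. The Gram matrix of $\omega$ on four consecutive vectors $k_n$ therefore has Pfaffian $\pm1$, so these vectors are linearly independent. Given $m\in\Z^4\setminus\{0\}$, let $n_0\geq2$ be the least index with $q_{n_0}\geq C_1|m|$, where $C_1$ is a large constant. Among $n_0,\dots,n_0+7$ there are four consecutive regular indices, and $m\cdot k_n\neq0$ for one of them. For that index, \eqref{approx} gives
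\[
q_n|m\cdot X|\geq1-C|m|\epsilon_n\geq\tfrac12 .
\]
By \eqref{growth}, $q_n$ is bounded by a fixed power of $C_1|m|$.
\end{proof}

\section{Transfer functions with a prescribed law}\label{s6}
In this section we insert the models at the special scales and add up the resulting functions.

\subsection{Transplanting a model along a rational direction}
Let $p=(1,u,z_0)$ and $k=qp$ be as in section \ref{s5}, with $|u|,|z_0|\leq1$. Suppose that $\Lambda(p)$ has a basis of vectors of length at most $2/\ell$, where $\ell\leq1$. We write $U^p_T$ and $A_T^p$ for the operators of section \ref{s3} formed with $p$ in place of $X$.

\begin{proposition}\label{plant}
For every integer $L\geq1$ there are a real function $f\in\F_{N(L)}$ and a real measurable function $U^0$ on $M$ such that
\begin{enumerate}
\item $\norm{f}_{C^r}\leq C_{L,r}\,\ell^{-(r+3)}q^{-1/2}$ for all $r$;
\item $U^p_Tf\to U^0$ almost everywhere as $T\to\infty$;
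\item $|\sigma_\lambda(U^0)^2-2\rho_L(1-\cos2\pi\lambda)|\leq\rho_L/L$ for $|\lambda|\leq L$.
\end{enumerate}
The numbers $N(L)$ and $C_{L,r}$ do not depend on $p$ or $\ell$.
\end{proposition}
\begin{proof}
\emph{Coordinates.} Let $Y=(0,0,1)$, so that $\omega(p,Y)=1$ and $\omega(Y,\widehat E)=0$. Let $\tilde k=k+c_kZ$. Write the elements of $G$ as
\[
\exp(\widehat E)\exp(t\tilde k)\exp(zZ)\exp(sY),\qquad\text{and put}\quad y=qs+c_k .
\]
The subgroup $\Gamma_0$ generated by $\exp\tilde k$ and $\exp Z$ is normal in $\Gamma$. The quotient $\Gamma_0\backslash G$ has coordinates $(E,z,t,y)\in\R^2\times\T^2\times\R$ and Haar measure $dE\,dz\,dt\,dy$. In these coordinates the left-invariant fields are
\begin{equation}\label{fields}
p=q^{-1}(\partial_t-y\partial_z),\quad Y=q\partial_y,\quad Z=\partial_z,\quad\widehat{E'}=\partial_{E'}+\tfrac12(E\wedge E')\partial_z .
\end{equation}
An element of $\Gamma$ lying over $k'\in\Z^4$ shifts $y$ by $\omega(k,k')$, and every integer shift occurs. If $\omega(k,k')=0$, it shifts $E$ by $E_p(k')\in\Lambda(p)$, and this vector vanishes only for elements of $\Gamma_0$. Let $\Pi$ be the parallelogram spanned by the given basis of $\Lambda(p)$. Then $\{E\in\Pi,\ |y|<\frac12\}$ is a fundamental domain for $\Gamma/\Gamma_0$.

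\emph{Periodization.} Consider functions $b$ on $\Gamma_0\backslash G$ that vanish unless $E\in\Pi$ and $|y|\leq2q$, and whose spectrum in $(z,t)$ lies in a finite subset of $\{|m|<|n|/2\}$. Define a function on $M$ by
\[
\PP b=\sum_{\gamma\in\Gamma/\Gamma_0}b\circ\gamma .
\]
We claim that, for square-integrable $b$,
\begin{equation}\label{isom}
\norm{\PP b}_{L^2(M)}=\norm{b}_{L^2(\Gamma_0\backslash G)} .
\end{equation}
By unfolding, it suffices to show that $b\circ\gamma$ is orthogonal to $b$ when $\gamma\notin\Gamma_0$. If $\gamma$ does not shift $y$, the two supports are essentially disjoint. Suppose that $\gamma$ shifts $y$ by $j\neq0$, and fix $(E,y)$. Left multiplication commutes with the fields $Z$ and $k=\partial_t-y\partial_z$. So on the $(z,t)$-torus, $b\circ\gamma$ is a sum of joint eigenfunctions of $(Z,k)$ with eigenvalues $2\pi i(n,\,m-n(y+j))$, where $|m|<|n|/2$. These eigenfunctions are multiples of $e(nz+(m-nj)t)$. Since $|m-nj|>|n|/2$, they are orthogonal to $b$. This proves \eqref{isom}.

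\emph{The functions.} Let $(\rho,g,\kappa)$ be the $L$-th model. Regard $\kappa$ as a function of $E$ by identifying $\Pi$ linearly with the unit square. Set
\[
f=-q^{-1}\PP\big(\kappa(E)\chi(y/q)\,\partial_zg\big),\qquad U^0=\PP\big(\kappa(E)\chi(y/q)\,\HH_yg\big).
\]
Then $f\in\F_{N(L)}$, where $N(L)$ is the largest $|n|$ in the spectrum of $g$.

The fields \eqref{fields} commute with $\PP$ and preserve the conditions on support and spectrum. We have $|y/q|\leq2$ and $|E|\leq4/\ell$ on the support, and the derivatives of $\kappa(E)$ of order $i$ are $O_{L,i}(\ell^{-i})$. The support has measure at most $4q$. By \eqref{isom}, the derivatives of $f$ of order at most $r$ have $L^2$ norm $O_{L,r}(\ell^{-r}q^{-1/2})$. The fields \eqref{fields}, with $E'$ running over the standard basis of $\R^2$, form a frame uniformly equivalent to a fixed one. So the Sobolev embedding theorem on $M$ gives (1).

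The coordinates $E$ and $y$ are constant along the flow of $p$. By \eqref{hilb}, the derivative of $U^0$ along this flow is $f$. On an orbit with $y$ irrational, $U^0$ is a finite sum of exponentials with nonzero frequencies. Integrating by parts,
\[
U_T^pf(x)=U^0(x)+\int_0^\infty\chi'(s)\,U^0(x\exp(sTp))\,ds .
\]
The integral tends to $0$ by the Riemann--Lebesgue lemma, which gives (2).

Finally, split $U^0=U'+U''$ by restricting the function inside $\PP$ to $|y|<\frac12$ and to $|y|\geq\frac12$. The first part is supported in a fundamental domain, so $U'$ has the law of the variable $V$ in Proposition \ref{model}. By \eqref{isom}, $\norm{U''}_2^2\leq\eta\rho$. By \eqref{sd}, the numbers $\sigma_\lambda(U^0)$ and $\sigma_\lambda(V)$ differ by at most $2\pi L\sqrt{\eta\rho}$. Since $\sigma_\lambda(V)^2\leq5\rho$ and $\eta=10^{-4}L^{-4}$, we obtain (3).
\end{proof}

\subsection{Passing to the Diophantine flow}

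\begin{proposition}\label{stages}
The special indices can be chosen so that the nilflow of $X$ has the following properties.
\begin{enumerate}
\item Measurable coboundaries are dense among the smooth real functions of mean zero.
\item For every $L$ there is a sequence of real functions $f_j\to0$ in $C^\infty(M)$, of mean zero and with real measurable transfer functions $U_j$, such that
\[
\limsup_{j\to\infty}\big|\sigma_\lambda(U_j)^2-2\rho_L(1-\cos2\pi\lambda)\big|\leq\rho_L/L\qquad(|\lambda|\leq L).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Fix a sequence $(L_j)$ in which every positive integer occurs infinitely often. Fix also a sequence $(f_i^*)$ that is $C^\infty$-dense among the real functions in $\bigcup_N\F_N$.

Suppose that $s_1,\dots,s_{j-1}$ and $f_1,\dots,f_{j-1}$ have been chosen. For a large $s=s_j$, let $f_j$ and $U_j^0$ be given by Proposition \ref{plant} with
\[
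L=L_j,\qquad p=p_{s+1},\qquad q=q_{s+1},\qquad \ell=\ell_{s+1}\geq q^{-\delta_j}/2 .
\]
By the choice of $\delta_j$ we have $\norm{f_j}_{C^j}\leq C_jq^{-1/4}$. We take $s_j$ so large that:
\begin{itemize}
\item[(a)] $\norm{f_j}_{C^j}\leq1/j$ and $N(L_j)\,q^{-\gamma_0/2}\leq1/j$;
\item[(b)] $\sum_{T\in\mathcal T}\norm{A_Tf}_0\leq2^{-j}$ for every dyadic set $\mathcal T\subset[T_s,T_{s+1}]$ and every $f$ among $f_1,\dots,f_{j-1},f_1^*,\dots,f_j^*$.
\end{itemize}
Condition (b) involves the limit vector $X$. However, by Proposition \ref{freq} and Corollary \ref{sum} with $c=\gamma_j$, it holds as soon as $q_s$ is large enough, whatever the later choices are.

For each $f_i^*$ and each $f_j$, the series in Lemma \ref{solve} converges. Indeed, the scales belonging to regular indices are covered by Corollary \ref{sum} with $c=\gamma_0$, and all but finitely many of the other scales are covered by (b). So these functions are measurable coboundaries. Smooth functions of mean zero on the base torus are also coboundaries, and (1) follows.

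For (2), let $j\geq r(\gamma_0)$, and write $T=T_{s+1}$ with $s,p,q$ as above. By \eqref{growth}, $q^{19/10}\leq T\leq2q^2$. We make three comparisons.

First, Lemma \ref{solve}, Corollary \ref{sum}, (a), and (b) for the later stages give a transfer function $U_j$ with
\[
\norm{U_j-U_Tf_j}_0\leq C/j+2^{-j}.
\]

Second, $|X-p|\leq Cq^{-10}$ by \eqref{approx}, because $s+1$ is regular. Since
\[
\exp(-tp)\exp(tX)=\exp\big(t(X-p)-\tfrac12t^2\omega(p,X)Z\big),
\]
we obtain
\[
\norm{U_Tf_j-U_T^pf_j}_\infty\leq CT^3|X-p|\norm{f_j}_{C^1}\leq Cq^{-4}.
\]

Third, for the flow of $p$ and for $T'\geq T$, the vector $k=qp$ has rescaled norm $|k|/T'\leq2(T')^{-\gamma_0}$. Corollary \ref{sum} and Proposition \ref{plant}(2) give
\[
\norm{U_T^pf_j-U_j^0}_0\leq\sum_{i\geq0}\norm{A^p_{2^iT}f_j}_0\leq C/j .
\]

Thus $U_j-U_j^0\to0$ in measure. Restrict to the indices with $L_j=L$, and apply \eqref{sd} and Proposition \ref{plant}(3).
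\end{proof}

\subsection{Gluing}
From now on $X$ is fixed. Adding many of the functions $f_j$ produces a transfer function whose characteristic function has nearly the same modulus as that of a Poisson variable.

\begin{lemma}\label{poisson}
Let $\mathcal L\subset\R$ be finite, and let $r\geq1$ and $\epsilon>0$. There is a smooth real function $f$ of mean zero, with $\norm{f}_{C^r}\leq\epsilon$ and with a real measurable transfer function $V$, such that
\[
\Big|\,\Big|\int_Me(\lambda V)\,d\mu\Big|-\exp(\cos2\pi\lambda-1)\Big|\leq\epsilon\qquad(\lambda\in\mathcal L).
\]
\end{lemma}
\begin{proof}
Take $L$ large, with $\mathcal L\subset[-L,L]$, and take $(f_j,U_j)$ from Proposition \ref{stages}(2). We have
\[
\norm{e(\lambda U_j)\circ\phi_t-e(\lambda U_j)}_\infty\leq2\pi|\lambda t|\norm{f_j}_\infty\to0 .
\]
So every weak limit of $e(\lambda U_j)-\int e(\lambda U_j)\,d\mu$ is invariant and has mean zero. By ergodicity, this sequence tends weakly to $0$.

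Let $n=\lceil1/\rho_L\rceil$. Choose $j_1<\dots<j_n$ successively, each very large, and put $f=\sum_if_{j_i}$ and $V=\sum_iU_{j_i}$. By the weak convergence, $\int e(\lambda V)\,d\mu$ is as close as we wish to $\prod_i\int e(\lambda U_{j_i})\,d\mu$ for all $\lambda\in\mathcal L$. Since $\rho_L\leq1/L$, the squared modulus of the product is
\[
\prod_{i=1}^n\Big(1-2\rho_L(1-\cos2\pi\lambda)+O(\rho_L/L)\Big)=\exp(2\cos2\pi\lambda-2)+O(1/L). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X_1,\dots,X_4$ be the coordinates of $X$, and fix a large integer $i_0\geq2$. For $i\geq i_0$ we choose inductively a number $\beta_i$, a function $f^{(i)}$ with transfer function $V_i$, and a time $t_i>0$. Write
\[
f^{<i}=\sum_{i_0\leq i'<i}\beta_{i'}f^{(i')} .
\]
This function is a measurable coboundary, so there is $B_i$ with $\mu(|S_tf^{<i}|>B_i)\leq\frac18$ for all $t$. By recurrence of the linear flow, choose $\beta_i\geq3(B_i+i+1)$ with $\dist(\beta_iX_l,\Z)\leq2^{-i}$ for $l=1,\dots,4$. Lemma \ref{poisson} gives $f^{(i)}$ and $V_i$ such that
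\begin{gather}
\beta_i\|f^{(i)}\|_{C^i}\leq2^{-i}\big/\big(1+\textstyle\sum_{i'<i}t_{i'}\big),\label{c1}\\
\Big|\int e(\beta_iX_lV_i)\,d\mu\Big|\geq1-C4^{-i}\quad(1\leq l\leq4),\qquad\Big|\int e(V_i/2)\,d\mu\Big|\leq\frac15 .\label{c2}
\end{gather}
By the mean ergodic theorem, the time averages of $\int\cos\pi(V_i\circ\phi_t-V_i)\,d\mu$ converge to $|\int e(V_i/2)\,d\mu|^2\leq\frac1{25}$. Choose $t_i$ at which this integral is at most $\frac18$. Since $\cos\pi x\geq\frac12$ for $|x|\leq\frac13$, we get
\begin{equation}\label{c3}
\mu\big(|S_{t_i}f^{(i)}|>\tfrac13\big)\geq\tfrac14 .
\end{equation}

By \eqref{c1}, the series $f=\sum_i\beta_if^{(i)}$ converges in $C^\infty(M)$, and $f$ is as small as we wish if $i_0$ is large. The terms after the $i$-th contribute at most $1$ to $S_{t_i}f$. By \eqref{c3} and the choice of $B_i$ and $\beta_i$,
\[
\mu(|S_{t_i}f|\geq i)\geq\tfrac18\qquad\text{for all } i\geq i_0 .
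\]
Hence $(S_tf)$ is not tight.

On the other hand, by \eqref{c2} there are constants $a_{l,i}$ of modulus one with
\[
\norm{a_{l,i}\,e(\beta_iX_lV_i)-1}_2\leq C2^{-i}.
\]
So the product $G_l=\prod_ia_{l,i}\,e(\beta_iX_lV_i)$ converges in $L^2$ to a function of modulus one. It satisfies $G_l\circ\phi_t=e(X_lS_tf)G_l$.

Now let $f^*$ be a smooth real measurable coboundary of mean zero, with transfer function $U^*$, such that $\alpha=1+f^*+f$ is positive. The family $S_t(\alpha-1)$ is not tight, so $(\phi_t^\alpha)$ is not measurably trivial. Let $W_l$ be the $l$-th coordinate on the base torus, and put
\[
\Phi_l=e(W_l)\,e(X_lU^*)\,G_l .
\]
Then $\Phi_l\circ\phi_t=e(X_lS_t\alpha)\Phi_l$. By Lemma \ref{eigen}, the map $(\Phi_1,\dots,\Phi_4)$ intertwines $(\phi^\alpha_t)$ with the linear flow of frequency $X$ on $\T^4$. That flow is uniquely ergodic, so this is a factor map.

By Proposition \ref{stages}(1), such functions $\alpha$ are dense among the positive functions of mean one. Multiplying $\alpha$ by a constant only rescales time, which gives the general case.
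\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In a suitable integral basis, the induced map of base tori is the projection $\T^4\times\T^s\to\T^4$. By the Borel--Cantelli lemma, $(X,\beta)$ is Diophantine for almost every $\beta\in\R^s$. Choose a lift of $X$ with such a frequency, and pull $\alpha$ back to $M'$. The laws of the ergodic integrals are unchanged, so the lifted time-change is not measurably trivial. The eigenfunctions $\Phi_l$ also lift.

The group $\Gamma$ is two-step nilpotent and is generated by four elements. This gives the first family of examples. For upper triangular unipotent matrices $(x_{ij})$ of size at least five, the map to $(x_{12},x_{23},x_{34},x_{45},x_{13}+x_{35})$ is a homomorphism onto the five-dimensional Heisenberg group in polarized coordinates. It maps the integer matrices onto a lattice of the form considered in section \ref{s2}.
\end{proof}

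\section{The three-dimensional case}\label{s7}
In this section $d=1$ and $X$ is Diophantine. Here the width cannot tend to zero, and we use it as in \cite{FF14,K20}, through a Sobolev embedding on a tube around the orbit. Let $Y$ be perpendicular to $X$, with $\omega(X,Y)=1$. Then
\[
|aTX+bY/T|_T\asymp\max(|a|,|b|).
\]

\begin{lemma}\label{rec}
We have $\limsup_{T\to\infty}w(T)>0$.
\end{lemma}
\begin{proof}
By the formula above, $|\omega(k,k')|\leq C|k|_T|k'|_T$. So, for a small $c>0$, all integral vectors with $|k|_T<c$ are collinear. Suppose that $w(T)<c$ for all large $T$. By continuity, a single primitive vector $k$ then satisfies $|k|_T<c$ for all large $T$. This forces $\omega(X,k)=0$, which is impossible since $X$ is irrational.
\end{proof}

Let $f$ be smooth with $f_0=0$. By \eqref{shear}, for smooth $h$,
\[
2\pi int\,\langle f_n\circ\phi_t,h\rangle=\langle(Yf_n)\circ\phi_t,h\rangle+\langle f_n\circ\phi_t,Yh\rangle .
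\]
Using this three times and summing over $n$, we find $\langle f\circ\phi_t,f\rangle=O((1+|t|)^{-3})$. It follows that
\begin{equation}\label{L2}
\|A_T^\psi f\|_2\leq C_f\sqrt T\norm{\psi}_{L^2(\R)},\qquad\norm{S_Tf}_2^2=v(f)\,T+O(1),
\end{equation}
where $v(f)=\int_\R\langle f\circ\phi_t,f\rangle\,dt$. Moreover $v(f)=\sum_nv(f_n)$, and each term is nonnegative.

The next lemma follows the idea of the proof of cocycle effectiveness in \cite{AFU11}.

\begin{lemma}\label{ui}
If $f_0=0$ and $S_Tf/\sqrt T\to0$ in measure, then $v(f)=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{rec}, there are $c>0$ and arbitrarily large $T$ with $w(T)\geq c$. For such $T$ and any $x\in M$, the map $(W,z)\mapsto x\exp(W+zZ)$ is injective on the set $\{|W|_T<c/2,\ |z|<1/2\}$. The rescaling $(X,Y,Z)\mapsto(TX,Y/T,Z)$ is an automorphism that preserves Haar measure. So the Sobolev embedding theorem bounds $\norm{F}_\infty$, uniformly in these $T$, by the $L^2(M)$ norms of the derivatives of $F$ of order at most two along $TX$, $Y/T$ and $Z$. For $\psi\in C_c^\infty(\R)$, Lemma \ref{scaling} and \eqref{L2} then give
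\[
\|A_T^\psi f\|_\infty\leq C_{f,\psi}\sqrt T .
\]

Given $\epsilon>0$, take $\psi$ so close to $1_{[0,1]}$ in $L^2(\R)$ that $\|S_Tf-A_T^\psi f\|_2\leq\epsilon\sqrt T$. Along our sequence of scales,
\[
\frac{\norm{S_Tf}_2}{\sqrt T}\leq\norm{\min\Big(\frac{|S_Tf|}{\sqrt T},\,C_{f,\psi}\Big)}_2+\epsilon .
\]
The first term on the right tends to $0$ by hypothesis. Hence $v(f)\leq\epsilon^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim3}]
Suppose that $(\phi_t^\alpha)$ is not weakly mixing. Since it is ergodic, it has an eigenfunction $\Phi$ of modulus one with eigenvalue $\lambda\neq0$. Let $\zeta_s$ be translation by $\exp(sZ)$, which commutes with the nilflow. By Lemma \ref{eigen},
\[
\norm{e\big(\lambda(S_T\alpha\circ\zeta_s-S_T\alpha)\big)-1}_2\leq2\norm{\Phi\circ\zeta_s-\Phi}_2 .
\]
The right side does not depend on $T$, and tends to $0$ with $s$.

Fix $a\in\R$ and take $s=a/\sqrt T$. By Taylor's formula and \eqref{L2} applied to $Z^2\alpha$,
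\[
\Big\|S_T\alpha\circ\zeta_s-S_T\alpha-a\,\frac{S_T(Z\alpha)}{\sqrt T}\Big\|_2\leq\frac{Ca^2}{\sqrt T}.
\]
Hence $e(\lambda aS_T(Z\alpha)/\sqrt T)\to1$ in $L^2$ for every $a$. By L\'evy's continuity theorem, $S_T(Z\alpha)/\sqrt T\to0$ in measure. Lemma \ref{ui} gives
\[
0=v(Z\alpha)=\sum_{n\neq0}4\pi^2n^2v(\alpha_n).
\]
So $v(\alpha-\alpha_0)=0$, and by \eqref{L2} the integrals $S_T(\alpha-\alpha_0)$ are bounded in $L^2$. Any weak limit point of $-T^{-1}\int_0^TS_t(\alpha-\alpha_0)\,dt$ is then a transfer function for $\alpha-\alpha_0$. Since $X$ is Diophantine, $\alpha_0-\int\alpha\,d\mu$ is also a coboundary. The time-change is therefore measurably trivial.
\end{proof}

\end{document}
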